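# The Entropy Route to Gravity in Higher Dimensions: Beyond Lanczos–Lovelock

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lanczos–Lovelock (LL) field equations follow from extremising an entropy functional of null vectors, built from a divergence-free tensor $P^{abcd}$ with the symmetries of the curvature. These two conditions are often said to select the LL models. We examine the principle above four dimensions, allowing any number of derivatives in $P^{abcd}$. Sections 2 to 4 reduce the problem to a linear system and prepare the tools needed for it. Section 5 shows that, for $D\geq6$, the same functional with the same two conditions yields *every* covariant field equation on generic metrics. It also gives polynomial non-LL models that are regular on all spacetimes and reproduce the Wald entropy. Section 6 shows that six is the exact threshold. Section 7 proves that any $P^{abcd}$ regular at flat space is of LL form up to terms of degree $\lfloor D/2\rfloor$ in the curvature.

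## 1. Introduction and perspective

In 1971 Lovelock found all the symmetric conserved tensors that involve at most second derivatives of the metric [1]. The resulting theories later reappeared in horizon thermodynamics. Following Jacobson's derivation of Einstein's equation as an equation of state [2], Padmanabhan and Paranjape [3] assigned to each null vector field $n^a$ the entropy

$$
S[n]=-\int d^Dx\sqrt{-g}\,\left(4P^{abcd}\nabla_cn_a\nabla_dn_b-T_{ab}n^an^b\right). \tag{1}
$$

The tensor $P^{abcd}$ is built from the geometry and obeys two conditions: it has the algebraic symmetries of $R^{abcd}$, and $\nabla_aP^{abcd}=0$ identically. We call such a tensor *admissible*. The central result of Padmanabhan's review [4] is that (1) is stationary for all null $n^a$ when a field equation for the metric holds. For

$$
P^{ab}_{cd}=\sum_{2k+2\le D}c_k\,\delta^{ab\,a_1\dots a_{2k}}_{cd\,b_1\dots b_{2k}}R^{b_1b_2}_{a_1a_2}\cdots R^{b_{2k-1}b_{2k}}_{a_{2k-1}a_{2k}} \tag{2}
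$$

this is the LL equation, and the surface term on a stationary horizon is the Wald entropy.

How much freedom do the two conditions leave? The literature gives a partial answer.

- If $P^{abcd}$ contains at most second derivatives of the metric, one is led to the LL models; see [4,5] and the related classifications in [6,7]. Uniqueness is also stated without this restriction [8], although the derivative expansion of [3] allows covariant derivatives of the curvature.
- Other theories have been reached by *giving up* the divergence condition and adding two compensating terms to (1) [4,9].
- Recent work on higher derivative orders concerns two-index tensors. Lovelock's theorem persists at third order [10,11], while at high order there are conserved tensors with no Lagrangian [12].

To our knowledge, admissible tensors containing derivatives of the curvature have not been analysed. We shall prove three results about them. Write

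$$
\mathcal R^a{}_e\equiv P^{abcd}R_{ebcd},
$$

and say that $P$ *generates* a symmetric conserved tensor $\mathcal G_{ab}$ if $\mathcal R_{ab}=\mathcal G_{ab}+fg_{ab}$ for some scalar $f$. As recalled in Sec. 2, the principle then gives $2\mathcal G_{ab}=T_{ab}+\Lambda g_{ab}$.

**(A)** *Let $D\geq6$. There exist a non-zero polynomial curvature scalar $\Delta$ and a linear differential operator $\mathcal Q$, with polynomial curvature tensors as coefficients, with the following property. For every metric and every symmetric tensor field $X_{ab}$, the tensor $P=\mathcal QX$ has the symmetries of the curvature and satisfies*

$$
\nabla_aP^{abcd}=0,\qquad \mathcal R_{ab}=\Delta\,X_{ab}. \tag{3}
$$

*Hence every covariant conserved tensor $\mathcal G_{ab}$, of any order and with or without a Lagrangian, is generated by the admissible tensor $\mathcal Q(\mathcal G/\Delta)$ wherever $\Delta\neq0$.*

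**(B)** *Let $D=5$. If a Lagrangian $L(g_{ab},R_{abcd})$ has fourth order field equations on an open set of metric jets, no admissible tensor of any order generates them there. Nevertheless, there are polynomial admissible tensors that generate non-LL equations of arbitrarily high order.*

**(C)** *In any dimension, let $P$ be admissible and polynomial, or more generally smooth near the flat metric. On metrics $\eta_{ab}+\epsilon h_{ab}$, it differs from a tensor of the form (2) by $O(\epsilon^{\lfloor D/2\rfloor})$.*

Thus (A) extends the derivation in [3,4] from the LL family to all theories, without altering the functional or its two conditions. The set $\Delta\ne0$ is open and dense in the space of metric jets. Result (B) shows that the bound on $D$ in (A) is sharp, and (C) shows that the division by $\Delta$ cannot be avoided.

The paper is organised as follows. Section 2 sets up the linear system, and Secs. 3 and 4 supply the tools. Sections 5, 6 and 7 prove (A), (B) and (C), and Sec. 8 discusses their scope.

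The signature is mostly plus, and $[\nabla_c,\nabla_d]v^a=R^a{}_{bcd}v^b$. The *jet* of the metric is the list of its components and their derivatives at a point. A covariant tensor is a smooth function of a finite jet that transforms correctly under all coordinate changes, including reflections. Its *order* is that of the highest derivative on which it depends. It is *polynomial* if it is a finite sum of contractions of the metric, the curvature and its covariant derivatives. We write $\nu\equiv D-1$.

## 2. The extremum principle as a linear problem

### 2.1 The field equations

Let $P$ be admissible. Expanding $[\nabla_a,\nabla_b]P^{abcd}=0$ with the Ricci identity, and applying the Bianchi identity to $\nabla_a\mathcal R^a{}_e=P^{abcd}\nabla_aR_{ebcd}$, we obtain

$$
\mathcal R^{[ab]}=0,\qquad 2\nabla_a\mathcal R^a{}_e=P^{abcd}\nabla_eR_{abcd}. \tag{4}
$$

An integration by parts turns the integrand of (1) into $(2\mathcal R_{ab}-T_{ab})n^an^b$ plus a divergence [3,4]. So $S$ is stationary for all null $n^a$ exactly when $2\mathcal R_{ab}-T_{ab}$ is proportional to $g_{ab}$. If $P$ generates $\mathcal G_{ab}$ and $T_{ab}$ is conserved, this means $2\mathcal G_{ab}=T_{ab}+\Lambda g_{ab}$ with constant $\Lambda$.

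### 2.2 Counting the unknowns

We reverse the usual procedure by prescribing $\mathcal R_{ab}$ and solving for $P$. The operator to be inverted is

$$
\mathcal AP=\left(-\nabla_aP^{abcd},\ \mathcal R^{(ab)}\right). \tag{5}
$$

There are $m=D^2(D^2-1)/12$ unknowns and $q=D(D^2-1)/3+D(D+1)/2$ equations, so that

$$
m-q=\frac{\nu^2(\nu^2-1)}{12}-D^2 . \tag{6}
$$

This equals $-5$ for $D=5$ and $14$ for $D=6$.

Gromov showed that a *generic* underdetermined linear operator has a differential right inverse [13], and we borrow his idea of working with the adjoint. His theorem does not apply to $\mathcal A$, whose coefficients are tied to the metric and which has integrability conditions such as (4). Indeed, the first part of $\mathcal A$ is adjoint to the Riemann–Lanczos operator, whose constraints are known to be delicate [14,15]. We therefore need a direct proof.

## 3. Linear equations on a generic spacetime

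Let $F$ be the field of rational functions, with rational coefficients, of the $g_{ab}$ and their coordinate derivatives, regarded as independent variables. An *operator* will mean a matrix of linear differential operators with coefficients in $F$. Adjoints, denoted by $\dagger$, are taken with the invariant volume element and again have coefficients in $F$. The *symbol* of a column operator is obtained by keeping its terms of highest order and replacing $\partial_a$ by $p_a$. The following three facts are elementary, and we include their proofs.

### 3.1 Underdetermined systems have many solutions

**(I)** *If an operator $\mathcal A$ has $q$ rows and $m>q$ columns, the symbols of the columns $Z$ with $\mathcal AZ=0$ span a space of dimension at least $m-q$ over $F(p)$.*

Let $s$ be the order of $\mathcal A$. The columns of order at most $r$ form a right vector space over $F$ of dimension $m\binom{r+D}{D}$. The map $Z\mapsto\mathcal AZ$ sends it linearly into a space of dimension $q\binom{r+s+D}{D}$. Its kernel therefore has dimension at least $(m-q)r^D/D!-O(r^{D-1})$.

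If the symbols of solutions span $w$ dimensions, then $w$ fixed components of a symbol determine the others. Counting symbols degree by degree bounds the same kernel by $w\binom{r+D}{D}$. Letting $r\to\infty$ gives $w\geq m-q$.

### 3.2 From formal solutions to operator identities

Call a formal power series metric $g_*$ *generic* if its Taylor coefficients at the origin are algebraically independent over the rationals. Any finite number of these coefficients can be placed in a prescribed open set.

**(II)** *Let $\mathcal B$ and $\mathcal N$ be operators and let $g_*$ be generic. Suppose that $\mathcal Nu$ vanishes at the origin for every real formal power series solution of $\mathcal Bu=0$ on $g_*$. Then $\mathcal N=\mathcal M\mathcal B$ for some operator $\mathcal M$. In particular, $\mathcal Nu$ vanishes to all orders for these solutions.*

Evaluation at the origin embeds $F$ in the real numbers. Each Taylor coefficient of $\mathcal Bu$ is a linear form in finitely many Taylor coefficients of $u$. Formal series constitute the full dual of the space of such forms. Hence a form that vanishes on all solutions is a finite linear combination of the forms $\partial^\alpha(\mathcal Bu)(0)$. All these forms have coefficients in $F$, so the combination can be chosen over $F$. This is the asserted identity.

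### 3.3 Restoring covariance

**(III)** *Let $\mathcal B$ be a covariant operator with polynomial coefficients. If $\mathcal B$ has a left inverse, then $\mathcal M_0\mathcal B=\Delta$ for a covariant operator $\mathcal M_0$ with polynomial coefficients and a non-zero polynomial scalar $\Delta$. If $Y\mathcal B=0$ for a non-zero row $Y$, then $Y$ can be chosen scalar-valued and covariant, with polynomial coefficients.*

Write the unknown operator as a sum of tensors $M_j$ contracted with symmetrised covariant derivatives. After using the Ricci identity, $\mathcal M\mathcal B=1$ or $Y\mathcal B=0$ becomes a finite linear *algebraic* system for the $M_j$. Its coefficients are polynomial tensors.

The $D$ vectors $\nabla^aR,\ R^a{}_b\nabla^bR,\ R^a{}_bR^b{}_c\nabla^cR,\dots$ form a frame at a generic jet. To see this, take a diagonal Ricci tensor with distinct eigenvalues and a gradient $\nabla R$ with no zero component; their determinant is then of Vandermonde type.

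In this frame the coefficients of the system are quotients of polynomial scalars. By Cramer's rule, the required solution exists with components of the same kind. Multiplying by a common denominator proves (III).

## 4. Curvature seen from a hyperplane

### 4.1 The short wavelength conditions

Let $\mathcal AZ=0$. By (4), the symbol $S^{abcd}(p)$ of $Z$ satisfies

$$
p_aS^{abcd}=0, \tag{7}
$$

$$
S^{abcd}R_{ebcd}=0,\qquad S^{abcd}\nabla_eR_{abcd}=0. \tag{8}
$$

Condition (7) says that $S$ is a curvature-type tensor on the hyperplane $\Pi$ of vectors annihilated by $p$. Such a tensor has $\nu^2(\nu^2-1)/12$ components. On it, (8) imposes $\nu D+D=D^2$ linear conditions. By (6), their solution space $W$ has dimension $m-q$ when they are independent.

At a point, $R_{abcd}$ and $\nabla_eR_{abcd}$ can be prescribed freely, subject to their symmetries and the Bianchi identities. We shall use two further observations.

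(a) *Let $\beta(x,y)$ be a real bilinear map with $x\in V$. If $y\mapsto\beta(x,y)$ has rank at least $\dim V$ for every $x\neq0$, then $x\mapsto\beta(x,y)$ is injective for some $y$.* The pairs $([x],y)$ with $\beta(x,y)=0$, where $[x]$ is the direction of $x$, form an algebraic set of smaller dimension than the space of $y$. They cannot project onto that space.

(b) *For $\xi\neq0$, the tensor $\xi^e\nabla_eR_{abcd}$ can be any curvature-type tensor.* The tensor $v_e(v\wedge z)_{ab}(v\wedge z)_{cd}$ is an allowed value of $\nabla_eR_{abcd}$. The squares $(v\wedge z)\otimes(v\wedge z)$ with $\xi\cdot v\neq0$ span all curvature-type tensors.

Choose a basis $e_0,\dots,e_\nu$ in which $e_1,\dots,e_\nu$ span $\Pi$, and let $i,j,k,l$ run from $1$ to $\nu$. Consider curvatures whose only non-zero components, up to symmetries, are $R_{ijij}=\kappa_{ij}$ and $R_{0jkl}=B_{jkl}$. The first part of (8) becomes

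$$
\sum_{j}\kappa_{ij}S^{ijij}=0,\qquad \sum_{k\neq i,j}\kappa_{jk}S^{ikjk}=0\quad(i\neq j), \tag{9}
$$

$$
\sum_{j,k,l}S^{ijkl}B_{jkl}=0. \tag{10}
$$

Call $\kappa$ *non-degenerate* if every $\kappa_{ij}$ with $i\ne j$ is non-zero and the vectors $(\kappa_{ik})_{k\neq i,j}$ and $(\kappa_{jk})_{k\neq i,j}$ are linearly independent.

The $\nu^2$ equations (9) are then independent. A relation among the first group would require coefficients with $a_i+a_j=0$ for all $i\neq j$, which forces them to vanish. The second group splits into independent pairs, one for each $\{i,j\}$. Note that (9) does not involve the components of $S$ with four distinct indices.

### 4.2 Six or more dimensions

**(IV)** *For $D\geq6$ there is a non-empty open set of data $(R_{abcd},\nabla_eR_{abcd},p)$ on which: (i) the $D^2$ conditions (8) are independent; and (ii) $W$ contains an $S$ such that $S^{abcd}t_{bc}=0$, with $t$ symmetric, forces $t$ to vanish on $\Pi$.*

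One example suffices, since (i) is an open condition and $W$ varies continuously where (i) holds. We shall arrange that $W$ contains

$$
S_0^{ijkl}=\delta^{ik}\delta^{jl}-\delta^{il}\delta^{jk},
$$

which has property (ii).

First choose $\kappa$ with $\sum_j\kappa_{ij}=0$ for each $i$. The two vectors in the definition of non-degeneracy then have the same component sum, $-\kappa_{ij}$. If this is non-zero, they are independent unless they are equal. The pattern $\kappa_{ik}=\kappa_{jl}=1$, $\kappa_{il}=\kappa_{jk}=-1$ has zero row sums. Hence neither $\kappa_{ik}=0$ nor $\kappa_{ik}=\kappa_{jk}$ holds identically, and a generic choice is non-degenerate.

Next let $B_{jkl}$ vanish unless its indices are distinct, so that $S_0$ satisfies (9) and (10). Consider the combination $\alpha_iS^{ijkl}B_{jkl}$ of the equations (10), restricted to tensors $S$ whose four indices are distinct. Suppose $\alpha\neq0$, say $\alpha_1\neq0$.

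Take $B$ supported on triples that omit $1$, and $S$ on quadruples that contain $1$. The combination reduces to $\alpha_1S^{1jkl}B_{jkl}$, a non-degenerate pairing with two dimensions for each triple. Its rank is thus at least $2\binom{\nu-1}{3}$, which exceeds $\nu$ for $\nu\geq5$. By (a), some $B$ makes (9) and (10) independent. Their solution space $W_1$ has

$$
\dim W_1=\frac{\nu^2(\nu^2-1)}{12}-\nu(\nu+1)\geq2D\qquad(\nu\geq5).
$$

Finally, restrict $\nabla_eR_{abcd}$ by the $D$ conditions $S_0^{abcd}\nabla_eR_{abcd}=0$. For $\xi\ne0$, regard $\xi^e\nabla_eR_{abcd}$ as a linear form on $W_1$. By (b), these forms still fill a space of dimension at least $\dim W_1-D\geq D$. Applying (a) again makes the last $D$ conditions in (8) independent on $W_1$. This proves (IV).

### 4.3 Five dimensions

**(V)** *For $D=5$ and generic $(R_{abcd},p)$, the conditions $p_aS^{abcd}=0$ and $S^{abcd}R_{ebcd}=0$ imply $S=0$.*

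These are 20 equations for 20 unknowns, so one example again suffices. Choose the products $\kappa_{12}\kappa_{34}$, $\kappa_{13}\kappa_{24}$ and $\kappa_{14}\kappa_{23}$ negative and distinct. Then $\kappa$ is non-degenerate, and (9) has a four-dimensional solution space $W_0$.

On $W_0$ all the $S^{ikjk}$ with $i\ne j$ vanish. The quantities $x_{ij}=\kappa_{ij}S^{ijij}$ obey

$$
x_{12}=x_{34},\quad x_{13}=x_{24},\quad x_{14}=x_{23},\quad x_{12}+x_{13}+x_{14}=0 .
$$

As a quadratic form on two-forms, $S\in W_0$ splits into three $2\times2$ blocks. The first has determinant $x_{12}^2/(\kappa_{12}\kappa_{34})-(S^{1234})^2$, which is negative unless the block vanishes, and the others behave likewise. The last relation above and the cyclic identity prevent a single block from being the only non-zero one. A non-zero $S\in W_0$ therefore has rank at least four.

If $\alpha_iS^{ijkl}=0$ with $\alpha\neq0$, then $S$ lives on a three-dimensional space and has rank at most three. So $S\mapsto\alpha_iS^{ijkl}$ is injective on $W_0$. With $B$ now unrestricted, the pairing $\alpha_iS^{ijkl}B_{jkl}$ has rank four for every $\alpha\neq0$. By (a), some $B$ makes the four equations (10) independent on $W_0$, which proves (V).

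## 5. Every field equation from entropy in $D\geq6$

### 5.1 The adjoint system

Let $\langle\cdot\rangle$ denote the part of a four-index tensor that has the symmetries of the curvature. The adjoint of $\mathcal A$ is

$$
\mathcal B(K,h)=\left\langle\nabla_aK_{bcd}+h_{ae}R^e{}_{bcd}\right\rangle, \tag{11}
$$

where $h_{ab}=h_{ba}$, $K_{bcd}=-K_{bdc}$ and $K_{[bcd]}=0$. By the symmetries of the projection, any term of the form $\langle\nabla(\text{three-index tensor})\rangle$ equals $\mathcal B(K',0)$ for some $K'$.

Fix a generic $g_*$ whose curvature data at the origin lie in the open set of (IV). Let $u=(K,h)$ be any formal solution of $\mathcal Bu=0$. We shall show that $u=0$.

By (I) and (IV), there are $m-q$ columns $Z$ with $\mathcal AZ=0$ whose symbols at the origin form a basis of $W$, for all $p$ in a non-empty open set $\mathcal O$. Their adjoints $Y=Z^\dagger$ satisfy $Y\mathcal B=0$ and have the same symbols up to sign.

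### 5.2 Varying the background

The relation $Y\mathcal B=0$ is an identity in the metric, so we may vary it. Let $\delta g_{ab}=\gamma_{ab}$ be arbitrary, and put

$$
C^e_{ad}\equiv\delta\Gamma^e_{ad}=\tfrac12\left(\nabla_a\gamma^e_d+\nabla_d\gamma^e_a-\nabla^e\gamma_{ad}\right).
$$

Since $\mathcal Bu=0$, the variation gives $Y[(\delta\mathcal B)u]=0$. Using $\delta R^e{}_{bcd}=\nabla_cC^e_{db}-\nabla_dC^e_{cb}$, we find

$$
(\delta\mathcal B)u=\left\langle-2C^e_{ad}K_{bce}+2h_{ae}\nabla_cC^e_{db}\right\rangle
=2\left\langle\nabla_c(h_{ae}C^e_{db})\right\rangle-2\left\langle C^e_{ad}\tau_{bce}\right\rangle, \tag{12}
$$

where

$$
\tau_{bce}\equiv K_{(bc)e}-\nabla_{(b}h_{c)e}. \tag{13}
$$

Here we used the fact that $P^{abcd}C^e_{ad}$ is symmetric in $b,c$ for every curvature-type tensor $P$. The first term on the right of (12) has the form $\mathcal B(K',0)$ and is annihilated by $Y$. Hence

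$$
Y\left\langle C^e_{ad}\tau_{bce}\right\rangle=0\qquad\text{for all }\gamma_{ab}. \tag{14}
$$

### 5.3 The adjoint system has no solution

We extract the consequences of (14) in three steps.

*First, $\tau$ is a pure trace.* The highest derivatives of $\gamma$ in (14) must cancel at the origin. By (7), only the last term of $C$ contributes to them. Thus

$$
S^{abcd}\,\tau_{bce}\,p^e\,\gamma_{ad}=0
$$

for all $S\in W$, all $\gamma$ and all $p\in\mathcal O$. By (IV)(ii), $\tau_{bce}v^bv^cp^e=0$ whenever $p\cdot v=0$.

It follows that $\tau_{bce}v^bv^c$ is parallel to $v_e$ for an open set of vectors $v$, and hence for all $v$. Being quadratic in $v$, it equals $(\alpha\cdot v)v_e$ for some covector $\alpha$. Therefore

$$
\tau_{bce}=\alpha_{(b}g_{c)e},\qquad \alpha_b=\frac{2}{D+1}\,\tau_{bc}{}^c . \tag{15}
$$

We have shown this at the origin for every solution. By (II), it holds to all orders.

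*Second, $\alpha$ vanishes.* Substituting (15) gives

$$
\left\langle C^e_{ad}\tau_{bce}\right\rangle=\left\langle\alpha_b\nabla_d\gamma_{ac}\right\rangle=\left\langle\nabla_d(\alpha_b\gamma_{ac})\right\rangle-\left\langle\gamma_{ac}\nabla_d\alpha_b\right\rangle .
$$

Again $Y$ annihilates the first term on the right. The highest derivatives of $\gamma$ in (14) now give $S^{abcd}\nabla_{(b}\alpha_{d)}=0$ for all $S\in W$. By (IV)(ii), $\nabla_{(b}\alpha_{d)}$ vanishes on an open set of hyperplanes, and so it vanishes at the origin. By (II), $\alpha$ is a formal Killing vector.

The Lie derivative of the curvature along $\alpha$ is therefore zero. Contracting it with any $S$ that obeys (7), we get

$$
\alpha^e\,S^{abcd}\nabla_eR_{abcd}+4(\nabla_a\alpha^e)\,S^{abcd}R_{ebcd}=0 .
$$

This is a linear relation among the conditions (8), so (IV)(i) gives $\alpha=0$ at the origin. By (II), $\tau=0$ to all orders.

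*Third, $h$ and $K$ vanish.* The totally symmetric part of (13) is $-\nabla_{(b}h_{ce)}$. Thus (II) supplies an operator identity

$$
\nabla_{(b}h_{ce)}=\mathcal M\,\mathcal B(K,h), \tag{16}
$$

valid for arbitrary $K$ and $h$. Its left side does not contain $K$, so $\mathcal M\mathcal B(K',0)=0$ for every $K'$.

Now vary the metric in (16) and evaluate the result on our solution $u$. Since $\tau=0$, equation (12) gives $(\delta\mathcal B)u=\mathcal B(K',0)$. Hence

$$
-2C^f_{(bc}h_{e)f}=\mathcal M[(\delta\mathcal B)u]=0 .
$$

At the origin, $C^f_{bc}$ is an arbitrary tensor symmetric in $b,c$. So $h$ vanishes there, and by (II) it vanishes to all orders. Then $\tau=0$ makes $K$ totally antisymmetric, and $K_{[bcd]}=0$ gives $K=0$.

We can now finish the proof. By (II) with $\mathcal N=1$, the operator $\mathcal B$ has a left inverse. By (III), $\mathcal M_0\mathcal B=\Delta$ with $\mathcal M_0$ and $\Delta$ covariant and polynomial. Taking adjoints,

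$$
\mathcal A\,\mathcal M_0^\dagger=\Delta . \tag{17}
$$

This is a polynomial identity, so it holds for every metric. Setting $\mathcal QX=\mathcal M_0^\dagger(0,X)$ and using $\mathcal R^{[ab]}=0$ gives (3). This proves (A).

Equation (17) also describes *all* admissible tensors on $\Delta\neq0$. They are

$$
P=\Psi+\mathcal M_0^\dagger\left(\Delta^{-1}\nabla_a\Psi^{abcd},\,0\right),
$$

where $\Psi$ is an arbitrary covariant tensor with the symmetries of the curvature. The right side is divergence-free by (17), and it reduces to $\Psi$ when $\Psi$ is already admissible.

### 5.4 Polynomial models and horizon entropy

We first show that *$\Delta$ vanishes identically on any connected spacetime with a non-zero Killing vector $\xi$.* Equation (4) and the invariance of the curvature give

$$
2\xi^e\nabla_a\mathcal R^a{}_e=P^{abcd}\xi^e\nabla_eR_{abcd}=-4\mathcal R^{ae}\nabla_a\xi_e=0 .
$$

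By (3), $\xi^e\nabla^a(\Delta X_{ae})=0$ for every $X$. This forces $\Delta=0$ on the dense set where $\xi\neq0$. In particular $\Delta$ is not a constant, and its order $s$ is at least two.

Now consider

$$
L=L_{\rm LL}+\lambda\Delta^\mu,\qquad \mu\geq s+3, \tag{18}
$$

where $\mu$ is an integer. The Euler–Lagrange tensor $\mathcal G_\mu$ of $\Delta^\mu$ arises from at most $s$ integrations by parts. It is therefore $\Delta^{\mu-s-1}$ times a polynomial tensor. Hence

$$
P=P_{\rm LL}+\lambda\,\mathcal Q(\mathcal G_\mu/\Delta)
$$

is *polynomial*, is admissible for *all* metrics, and generates the field equations of (18).

These equations are not of LL type. The coefficient of the metric derivatives of order $2s$ in $\mathcal G_\mu$ is proportional to

$$
\mu\Delta^{\mu-2}\left[(\mu-1)\,\sigma\otimes\sigma+\Delta\,\sigma'\right].
$$

Here $\sigma\neq0$ and $\sigma'$ are the first and second derivatives of $\Delta$ with respect to the metric derivatives of order $s$, contracted with $p$. This expression vanishes identically for at most one value of $\mu$. Conservation makes it transverse to $p$, so it is not a pure trace. For all other $\mu$, the trace-free equations have order $2s\geq4$.

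On a spacetime with a Killing horizon we have $\Delta\equiv0$. There $P=P_{\rm LL}$, and the term $\Delta^\mu$ contributes nothing to the Wald entropy. The surface term of (1), evaluated as in [3,4], therefore equals the Wald entropy of (18). So even the horizon entropy condition does not single out the LL models.

## 6. Why five dimensions are different

### 6.1 No fourth order theory $L(g_{ab},R_{abcd})$ is generated

Let $\mathcal G_{ab}$ be the Euler–Lagrange tensor of $L(g_{ab},R_{abcd})$. Suppose that an admissible $P$ satisfies $\mathcal R_{ab}=\mathcal G_{ab}+fg_{ab}$ on an open set of jets. We work locally in this set.

For a covariant tensor $A$, let $\sigma_r(A)$ be its linearisation in the metric derivatives of order $r$, with $\partial^\alpha\delta g_{ab}$ replaced by $p^\alpha\gamma_{ab}$. Take $r$ to be the larger of four and the order of $P$, and put $S=\sigma_r(P)$. The divergence conditions on $P$ and $\mathcal G$, together with the relation between them, give

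$$
p_aS^{abcd}=0,\qquad p_a\,\sigma_r(\mathcal G^a_e)=0,\qquad S^{abcd}R_{ebcd}=\sigma_r(\mathcal G^a_e)+\sigma_r(f)\,\delta^a_e . \tag{19}
$$

Contracting the last equation with $p_a$ shows that $\sigma_r(f)=0$.

If $r>4$, then $\sigma_r(\mathcal G)=0$, and (V) gives $S=0$. This contradicts the choice of $r$, so $r=4$ and $f$ has order at most three.

The fourth derivatives of the metric enter $\mathcal G$ linearly, with coefficients built from $\partial^2L/\partial R\,\partial R$. By (V) and (19), for generic $(R_{abcd},p)$ the tensor $S$ is thus determined by the curvature, $p$ and $\gamma$. It does not depend on $\nabla_eR_{abcd}$.

On the other hand, (4) gives $P^{abcd}\nabla_eR_{abcd}=2\nabla_ef$. Its fourth order part is

$$
S^{abcd}\nabla_eR_{abcd}=2p_e\,\sigma_3(f).
$$

Contract this with a non-zero vector $v\in\Pi$, and vary $\nabla_eR_{abcd}$ at fixed curvature. By (b), $v^e\nabla_eR_{abcd}$ sweeps out an open set of curvature-type tensors, so $S=0$. Then (19) gives $\sigma_4(\mathcal G)=0$, which proves the first part of (B).

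For example, $R+\alpha R^2$ with $\alpha\ne0$ is generated on generic metrics in every $D\geq6$. In $D=5$ it is not generated on any open set of jets.

### 6.2 Other theories are generated

By (4), $P$ generates the conserved tensor $\mathcal R_{ab}-fg_{ab}$ whenever

$$
\nabla_aP^{abcd}=0,\qquad P^{abcd}\nabla_eR_{abcd}=2\nabla_ef . \tag{20}
$$

In $D=5$ these are 45 equations for 51 unknowns. By (I), and (III) applied to the adjoint, there is a non-zero covariant operator $\phi\mapsto(P,f)$ with polynomial coefficients that solves (20) for every scalar $\phi$.

Let $s$ be its order and $(S,\varphi)$ its symbol. Equation (20) gives $p_aS^{abcd}=0$ and $p_e\varphi=0$, so $S\neq0$. By (V), $S^{abcd}R_{ebcd}$ is generically non-zero. It is transverse to $p$, so it is not a pure trace.

Now choose $\phi=\Box^jR$, with $2j+2$ larger than the orders of all the coefficients of the operator. The highest derivatives of the metric in $\mathcal R^a{}_e$ then have the symbol

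$$
S^{abcd}R_{ebcd}\;(p^2)^j\left(p^fp^g-p^2g^{fg}\right)\gamma_{fg}\neq0 .
$$

The trace-free field equations therefore have order $s+2j+2$, which is as large as we please. This completes the proof of (B).

## 7. What remains of the uniqueness of the LL models

### 7.1 The leading term about flat space

Let $P$ be admissible and smooth near the flat metric. Expand it in the Taylor coefficients of the metric in normal coordinates. By Weyl's theorem on orthogonal invariants, each term is a sum of contractions. The first non-zero term $P_k$, of degree $k$, gives

$$
P=\epsilon^kP_k+O(\epsilon^{k+1}),
$$

where $P_k$ is a polynomial in the linearised curvature and its derivatives. We shall show that, if $2k+2\leq D$, then $P_k$ is a multiple of the term of degree $k$ in (2). Subtracting these terms one at a time proves (C). The description of LL terms by Gram determinants, used below, also appears in the two-index classification of [11].

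Polarise $P_k$ and evaluate it at the origin on the waves $z_j\otimes z_j\,e^{p_j\cdot x}$, for $j=1,\dots,k$. Their linearised curvatures are proportional to $\omega_j\otimes\omega_j$, where $\omega_j=p_j\wedge z_j$. Contract the free indices with one more such square:

$$
\theta_0=P_k^{abcd}(1,\dots,k)\,\omega_{0\,ab}\,\omega_{0\,cd}.
$$

The function $\theta_0$ determines $P_k$. It is a polynomial in the scalar products of $2k+2$ vectors, and these products are independent variables because $2k+2\leq D$.

The polynomial $\theta_0$ is quadratic in every $z_j$ and in $p_0$, and has degree at least two in the other $p_j$. Let $\theta_j$ be obtained from it by exchanging the labels $0$ and $j$. The divergence condition becomes

$$
\sum_{j=1}^k\,p_j\cdot\frac{\partial\theta_0}{\partial z_0}=0 . \tag{21}
$$

At order $\epsilon^{k+1}$, the identity $\mathcal R^{[ab]}=0$ reads $\sum_{j=0}^k\Omega_j\theta_j=0$. Here $\Omega_j$ applies one and the same arbitrary infinitesimal Lorentz transformation $\Omega$ to the pair $(p_j,z_j)$ alone. For linearly independent vectors, the antisymmetric array $u\cdot\Omega w$ is arbitrary. Hence

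$$
\frac{\partial(\theta_i-\theta_j)}{\partial(u\cdot w)}=0\qquad\text{for } u\in\{p_i,z_i\},\ w\in\{p_j,z_j\},\ i\neq j . \tag{22}
$$

### 7.2 Derivatives of the curvature cannot occur

Represent each monomial by a graph with vertices $0,\dots,k$ and one edge for each scalar product, allowing loops. By (22), a monomial with an edge between $i$ and $j$ has the same coefficient in $\theta_i$ and $\theta_j$.

Consider a monomial of $\theta_0$, and let $\mathcal C$ be the connected component of vertex $0$. The monomial occurs in $\theta_j$ for every $j\in\mathcal C$. Since $\theta_j$ is quadratic in both $p_j$ and $z_j$, *every vertex of $\mathcal C$ has valency four.*

Suppose that the highest degree $r$ of $p_1$ in $\theta_0$ exceeds two, and let $\theta_*$ be the part of that degree. In each monomial of $\theta_*$, vertex $1$ has valency $r+2>4$ and so lies outside $\mathcal C$. The part of (21) of degree $r+1$ in $p_1$ is

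$$
p_1\cdot\frac{\partial\theta_*}{\partial z_0}=0 . \tag{23}
$$

This operation detaches one end of an edge from $z_0$ and attaches it to $p_1$. A connected graph with even valencies remains connected when one edge is removed. In the new graph, $\mathcal C$ can therefore be recognised as the component of $0$ that remains after deleting vertex $1$. The moved edge is the only edge joining $\mathcal C$ to vertex $1$, and moving it back to $z_0$ recovers the original monomial.

Different monomials of $\theta_*$ thus contribute non-zero sums of different monomials to (23). Nothing can cancel, so $\theta_*=0$, which is a contradiction. By symmetry, $\theta_0$ is quadratic in every $p_j$. In other words, $P_k$ contains no derivatives of the curvature.

### 7.3 The LL form

The terms of (21) now have different degrees in the $p_j$ and must vanish separately. Also, $\theta_0$ depends on each pair only through $\omega_j\otimes\omega_j$, so it is symmetric under $p_j\leftrightarrow z_j$. It is therefore unchanged when a multiple of any of the other $2k+1$ vectors is added to $z_0$. In particular, it vanishes when $z_0$ lies in their span.

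Over the complex numbers, such configurations are dense in the hypersurface on which the Gram determinant of the $2k+2$ vectors vanishes. That determinant is irreducible, so it divides $\theta_0$. Both have degree $2k+2$ in the scalar products, and hence they are proportional. Up to a non-zero factor, the Gram determinant is the value of $\theta_0$ for the term of degree $k$ in (2). This proves (C).

Two consequences are worth recording.

- A polynomial admissible tensor with fewer than $2\lfloor D/2\rfloor$ derivatives of the metric in each term is exactly of LL form. So is any tensor given by a single polynomial formula that is admissible in all dimensions: apply the first statement for large $D$, and restrict to products with flat space.
- The field equations generated by a tensor regular at flat space agree with LL equations through order $\epsilon^{\lfloor D/2\rfloor}$. The equations of $R+\alpha R^2$ already differ from these at linear order. The poles in (A) therefore cannot be removed.

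## 8. Conclusions and outlook

We separate what has been proved from what remains open.

(i) The following statements have been established.

- For $D\geq6$, the functional (1), with its two original conditions, yields every covariant field equation on the open dense set of jets where $\Delta\neq0$.
- Six is the exact threshold. In $D=5$ the principle excludes every fourth order theory with a Lagrangian $L(g_{ab},R_{abcd})$.
- In every $D\geq5$ there are polynomial admissible tensors, regular on all spacetimes, that generate consistent non-LL equations. For $D\geq6$ these include Lagrangian theories whose Wald entropy is correctly reproduced.
- Regularity at flat space forces the LL form through degree $\lfloor D/2\rfloor-1$ in the curvature, however many derivatives are allowed.

Above four dimensions, then, the two conditions on $P^{abcd}$ do not select the LL models by themselves. The selection comes from a further assumption, such as a bound on the number of derivatives or the validity of one polynomial formula in all dimensions.

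(ii) The results have the following limitations.

- Result (A) is an existence theorem. We have not computed $\Delta$ or $\mathcal Q$, nor bounded their orders.
- The scalar $\Delta$ vanishes on every spacetime with a Killing vector, so the general formula $\mathcal Q(\mathcal G/\Delta)$ does not apply to stationary black holes. We have also not shown that $\Delta\neq0$ on generic *vacuum* solutions of a given theory. These restrictions do not affect the polynomial models (18).
- Result (C) gives only a lower bound on the degree at which the first non-LL tensor appears. The exact degree is unknown, as is whether any of the five-dimensional examples has a Lagrangian.

## References

[1] D. Lovelock, J. Math. Phys. **12** (1971) 498.

[2] T. Jacobson, Phys. Rev. Lett. **75** (1995) 1260.

[3] T. Padmanabhan and A. Paranjape, *Entropy of null surfaces and dynamics of spacetime*, arXiv:gr-qc/0701003.

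[4] T. Padmanabhan, *Thermodynamical aspects of gravity: new insights*, Rep. Prog. Phys. **73** (2010) 046901.

[5] R. Guedens, T. Jacobson and S. Sarkar, *Horizon entropy and higher curvature equations of state*, arXiv:1112.6215.

[6] J. Navarro, *On second-order, divergence-free tensors*, J. Math. Phys. **55** (2014) 062501.

[7] M. L. Labbi, *Generalized double duals of the Riemann tensor in geometry and gravity*, arXiv:2601.02742.

[8] T. Padmanabhan, *Entropy density of spacetime and the Navier–Stokes fluid dynamics of null surfaces*, arXiv:1012.0119.

[9] S.-F. Wu, B. Wang, X.-H. Ge and G.-H. Yang, *Deriving the gravitational field equation and horizon entropy for arbitrary diffeomorphism-invariant gravity from spacetime solid*, arXiv:0909.1367.

[10] *Lovelock's theorem at third order*, arXiv:2612.24992.

[11] *Third-order symmetric divergence-free two-tensors of pseudo-Riemannian metrics*, arXiv:2612.48221.

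[12] A. Navarro and J. Navarro, *Identically conserved gravitational tensors need not be variational*, arXiv:2612.23408.

[13] M. Gromov, *Partial Differential Relations* (Springer, 1986), Sec. 2.3.8.

[14] S. B. Edgar, *On effective constraints for the Riemann–Lanczos system of equations*, arXiv:gr-qc/0302014.

[15] J.-F. Pommaret, *Homological solution of the Riemann–Lanczos and Weyl–Lanczos problems in arbitrary dimension*, arXiv:1803.09610.
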